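\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Total variation approximation of arbitrary entries and projections of random orthogonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U_n$ be a Haar-distributed orthogonal matrix. For every set of positions, with $0$--$1$ matrix $M$, we show that the total variation distance between the corresponding entries of $\sqrt n\,U_n$ and independent standard Gaussians is comparable to $\min\{1,n^{-1}\sqrt{\tr(MM^T)^2}\}$. Consequently the number of entries that can be approximated simultaneously is exactly $o(n^{3/2})$, whereas a block can hold only $o(n)$. More generally, a linear projection of $\sqrt n\,U_n$, of any dimension, is asymptotically Gaussian in total variation if and only if its fourth cumulant tensor tends to zero in norm. We also find the limiting distance in the critical window when no row or column is observed in positive proportion.
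\end{abstract}

\section{Introduction}

Let $U_n$ be distributed according to Haar measure on $\mathcal O(n)$. The fact that one entry of $\sqrt n\,U_n$ is nearly a standard Gaussian goes back to Borel \cite{Borel}, and Diaconis asked how many entries can be treated as independent Gaussians at the same time. We measure the error by $d_{TV}(\mu,\nu)=2\sup_A|\mu(A)-\nu(A)|\in[0,2]$. For entries in a single column the question was answered in \cite{DF}.

\begin{theorem}[Diaconis--Freedman]
If $1\le k\le n-4$, then $k$ entries from one column of $\sqrt n\,U_n$ are within total variation distance $2(k+3)/(n-k-3)$ of $k$ independent standard Gaussians.
\end{theorem}

Blocks were studied by Diaconis, Eaton and Lauritzen \cite{DEL}, and Jiang \cite{Jiang} found the threshold for square blocks. Stewart \cite{Stewart} and Jiang and Ma \cite{JM} independently reached all shapes. The converse below is from \cite{JM}.

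\begin{theorem}[Jiang--Ma, Stewart]\label{T:block}
The total variation distance between a $p_n\times q_n$ block of $\sqrt n\,U_n$ and a matrix of independent standard Gaussians tends to zero if $p_nq_n=o(n)$. It stays away from zero if $p_nq_n/n$ has a positive finite limit.
\end{theorem}

Later work on blocks includes asymptotics for the Fisher information \cite{CMXY} and explicit bounds in the unitary case \cite{Zhao}. These results start from the density of a block, for which there is a closed formula. No such formula is available for other sets of entries, and there the general result, from \cite{CM}, concerns a different metric.

\begin{theorem}[Chatterjee--Meckes]\label{T:CM}
If $A_1,\dots,A_k$ are orthonormal for the Hilbert--Schmidt inner product, then the $L_1$-Wasserstein distance between $(\sqrt n\tr(A_aU_n))_{a\le k}$ and a standard Gaussian vector is at most $\sqrt2\,k/(n-1)$.
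\end{theorem}

Total variation bounds of order $1/n$ for $k=1$ are in \cite{Meckes,FR}. See \cite[Chapter 2]{Book} for a survey, and \cite{Gor} for a recent account together with analogues over finite fields.

All three theorems stop at $o(n)$ entries. We show that this is a feature of the worst arrangement, and we determine the order of the distance for every arrangement. A \emph{pattern} is a nonempty set $S\subseteq\{1,\dots,n\}^2$. Let $M$ be its $0$--$1$ matrix, let $r_i$ and $r_j'$ be the row and column sums of $M$, and let $\Delta(S)$ be the largest of these sums. Let $d(S)$ be the total variation distance between $(\sqrt n\,[U_n]_{ij})_{(i,j)\in S}$ and $|S|$ independent standard Gaussians, and put
\[
\tau(S)=\frac1n\sqrt{\tr\big[(MM^T)^2\big]}.
\]
Thus $n^2\tau(S)^2$ counts the rectangles, degenerate ones included, with all four corners in $S$.

\begin{theorem}\label{T:main}
There are absolute constants $c,C>0$ such that for all $n\ge2$ and all patterns $S$,
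\[
c\min\{1,\tau(S)\}\le d(S)\le C\min\{1,\tau(S)\}.
\]
Moreover, $d(S_n)\to2$ if and only if $\min\{1/\tau(S_n),\,1-\Delta(S_n)/n\}\to0$.
\end{theorem}

A $p\times q$ block has $\tau=pq/n$, so this contains Theorem \ref{T:block} with the sharp rate. A band of width $w$ around the diagonal is asymptotically Gaussian exactly when $w=o(n^{1/3})$. Optimizing over patterns answers the question of Diaconis without any restriction on shape.

\begin{corollary}\label{C:count}
Let $1\le k_n\le n^2$. Patterns $S_n$ with $|S_n|=k_n$ and $d(S_n)\to0$ exist if and only if $k_n=o(n^{3/2})$.
\end{corollary}

Now let $E$ be a subspace of $\R^{n\times n}$ with orthonormal basis $A_1,\dots,A_k$. Let $Y$ be the orthogonal projection of $\sqrt n\,U_n$ onto $E$, and let $d(E)$ be the total variation distance between $Y$ and a standard Gaussian vector in $E$. Write $Y_a=\ip{A_a}Y$, and let
\[
\kappa_{abcd}=\E[Y_aY_bY_cY_d]-\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc},\qquad \sigma(E)^2=\frac1{24}\sum_{a,b,c,d}\kappa_{abcd}^2 .
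\]
With $\|\cdot\|$ the operator norm and $\|\cdot\|_{S_p}$ the Schatten norm, put
\[
\Phi=\sum_aA_a\otimes A_a,\quad \tau(E)=\frac{\|\Phi\|_{S_4}^2}{n},\quad R_1=\sum_aA_aA_a^T,\quad R_2=\sum_aA_a^TA_a,\quad \Delta(E)=\max_i\|R_i\|.
\]
If $E$ is the space of matrices supported in $S$, then $\Phi$ and $M$ have the same nonzero singular values, and the two meanings of $d,\tau,\Delta$ agree.

\begin{theorem}\label{T:sub}
There are absolute constants $c,C>0$ such that for all $n\ge2$ and all subspaces $E$ of dimension $k\ge1$:
\begin{enumerate}
\item[(i)] $d(E)\le C\tau(E)\le Ck/n$;
\item[(ii)] $c\min\{1,\sigma(E)\}-Cn^{-1/2}\le d(E)\le C\big(\sigma(E)+n^{-1/2}\big)$;
\item[(iii)] $d(E)\ge2-C/\sigma(E)^2$, and $k^2/n^3\le\tau(E)\le C(1+\sigma(E))$.
\end{enumerate}
\end{theorem}

Part (i) gives the rate of Theorem \ref{T:CM} in total variation, and blocks show that this rate is optimal. By (ii), $d(E_n)\to0$ if and only if $\sigma(E_n)\to0$, with no hypothesis on the subspaces. By (iii), every projection with $k/n^{3/2}\to\infty$ is asymptotically singular with respect to Gaussian measure.

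\begin{theorem}\label{T:crit}
Suppose that $\Delta(E_n)=o(n)$ and $\sigma(E_n)\to s\in[0,\infty)$. Then, for $Z$ standard Gaussian,
\[
\lim_{n\to\infty}d(E_n)=\E\big|e^{sZ-s^2/2}-1\big|=2\,\PP(|Z|\le s/2).
\]
\end{theorem}

For patterns, $\sigma$ is given by \eqref{eq:pattern} below. For blocks, a lognormal limit of this kind already appears in \cite{Jiang}. We do not identify the limit when $\Delta$ is of order $n$; the formula can fail there, as a full column shows. Some additive term is needed in (ii), since $E=\R I$ has $\sigma=0$, but we do not claim that $n^{-1/2}$ is the best one.

The idea of revealing an arbitrary pattern, and the role of four-cycles, are present in the work of Brennan, Bresler and Huang \cite{BBH} on Wishart matrices. Their method uses the Gaussian mixture structure of that model, and ours is different. We begin with the Stein identity that comes from the Laplacian on $\mathcal O(n)$, as in \cite{Meckes,CM,FR}. Used once, it gives errors of order $k/n$. We iterate it to sixth order, following the cumulant expansion of Nourdin and Peccati \cite{NP}, and bound all the resulting tensors by Schatten norms of $\Phi$. The derivatives which have accumulated on the test function are then removed by Malliavin's integration by parts, at a cost that does not depend on the dimension.

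Section 2 contains the proofs of the results above. It relies on the expansion and on estimates for the fourth cumulant, which are proved in Section 3, and on three analytic lemmas, which are proved in the appendix.

\section{Proof of the Main Theorems}

We write $U=U_n$ and $X=\sqrt n\,U$. The projection onto $E$ is $P$, the law of $Y=PX$ is $\mu$, and $\gamma$ is standard Gaussian measure on $E$. The Euclidean norm of a vector, matrix or tensor is $|\cdot|$, and $\|F\|_p=(\E|F|^p)^{1/p}$. A dot denotes contraction of tensors. We assume throughout that $n$ is large. For bounded $n$ the stated inequalities follow by changing the constants, because $\tau\ge n^{-2}$, $\sigma$ is bounded, and the entries of $X$ are bounded while Gaussians are not. The elementary bounds on $\tau$ used here and below are in Lemma \ref{L:cum}(a).

For $\alpha=(i,j)$ with $i<j$, let $\Omega_\alpha=(e_ie_j^T-e_je_i^T)/\sqrt{n-1}$. Then
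\begin{equation}\label{eq:omega}
\sum_\alpha\Omega_\alpha N\Omega_\alpha=\frac{N^T-(\tr N)I}{n-1},\qquad
\sum_\alpha\ip N{\Omega_\alpha}\ip{N'}{\Omega_\alpha}=\frac{\ip{N}{N'-N'^T}}{n-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:omega2}
\sum_\alpha\Omega_\alpha^T\Omega_\alpha=\sum_\alpha\Omega_\alpha\Omega_\alpha^T=I,\qquad \sum_\alpha\ip N{\Omega_\alpha}^2\le\frac{2|N|^2}{n-1}.
\end{equation}
Define $\partial_\alpha F(U)=\frac d{dt}F(e^{t\Omega_\alpha}U)|_{t=0}$ and $\Lap=\sum_\alpha\partial_\alpha^2$. Each $\partial_\alpha$ is skew-adjoint for Haar measure and commutes with $\Lap$, and $\Lap U=-U$. We put
\[
|F|_{(r)}^2=\sum_{s=0}^r\sum_{\alpha_1,\dots,\alpha_s}|\partial_{\alpha_1}\cdots\partial_{\alpha_s}F|^2,\qquad
\|F\|_{(r)}^2=\E|F|_{(r)}^2=\sum_{s=0}^r\E\ip F{(-\Lap)^sF}.
\]

On each of its two components, $\mathcal O(n)$ satisfies the logarithmic Sobolev inequality $\mathrm{Ent}(f^2)\le C\,\E\sum_\alpha(\partial_\alpha f)^2$ with an absolute constant \cite[Chapter 5]{Book}. We use three standard consequences \cite{BGL}, each valid on a component: the Poincar\'e inequality; the bound $\|e^{t_0\Lap}F\|_4\le\|F\|_2$ for an absolute $t_0$; and concentration, by which a $1$-Lipschitz function deviates from its median by $t$ with probability at most $Ce^{-cnt^2}$.

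A \emph{polynomial} will mean a polynomial of degree at most $20$ in the entries of $U$, with values in a Euclidean space of any dimension. It has the same mean on both components, since each monomial omits some row, whose sign can be changed. On polynomials of degree $m$, the eigenvalues of $-\Lap$ are at most $m^2$. Indeed, $-\Lap$ multiplies $U^{\otimes m}$ by $\sum_\alpha D_\alpha^TD_\alpha$, where $D_\alpha$ is the sum of $m$ copies of $\Omega_\alpha$, one in each factor, and this matrix is at most $m^2I$ by \eqref{eq:omega2}. Hence every polynomial satisfies
\begin{equation}\label{eq:poly}
\|F-\E F\|_2^2\le C\,\E\sum_\alpha|\partial_\alpha F|^2,\qquad \|F\|_{(r)}\le C_r\|F\|_2,\qquad \|F\|_4\le C\|F\|_2 .
\end{equation}

Define a symmetric random operator $K$ on $E$ by $KB=P(UB^TU)$. Then $\|K\|\le1$, $\E K=I/n$, and \eqref{eq:omega} gives
\begin{equation}\label{eq:Sigma}
\Sigma:=\sum_\alpha\partial_\alpha Y\otimes\partial_\alpha Y=\frac n{n-1}(I-K),\qquad I-\Sigma=\frac n{n-1}(K-\E K).
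\end{equation}
Let $H_j(y)=(-1)^je^{|y|^2/2}\nabla^je^{-|y|^2/2}$ be the Hermite tensors on $E$, and set
\[
Q(y)=\tfrac1{24}\ip\kappa{H_4(y)},\qquad G_j=\kappa\cdot H_j(Y)\in E^{\otimes(4-j)}\quad(0\le j\le3).
\]
The first three moments of $Y$ are Gaussian, so $\E H_j(Y)=0$ for $j=1,2,3$, and $\E H_4(Y)=\kappa$. Since $\Sigma\le4I$, repeated use of \eqref{eq:poly} gives
\begin{equation}\label{eq:Q}
\|G_j\|_4\le C\sigma,\qquad \E Q(Y)=\sigma^2,\qquad\|Q(Y)-\sigma^2\|_4\le C\sigma .
\end{equation}
Under $\gamma$, the function $Q$ has mean $0$, variance $\sigma^2$ and $L^4$ norm at most $C\sigma$, and $\int|\nabla Q|^2d\gamma=4\sigma^2$.

\medskip
\noindent\emph{The basic estimate.} Suppose that for some $\varepsilon\in(0,1/2]$,
\begin{equation}\label{eq:hyp}
\PP(\|K\|\le1-\varepsilon)\ge3/4 .
\end{equation}
Whenever \eqref{eq:hyp} is assumed, the constants and the meaning of ``$n$ large'' may depend on $\varepsilon$. Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$, and let
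\[
\chi=\psi\Big(\tr\big[(K/(1-\varepsilon/2))^{2n}\big]\Big)^{12}.
\]
On the support of $\chi$ we have $\Sigma\ge(\varepsilon/2)I$, so $U\mapsto Y$ is a submersion there. The measure $A\mapsto\E[\chi1_{Y\in A}]$ therefore has a smooth, compactly supported density $L$ with respect to $\gamma$, and $L\gamma\le\mu$.

For smooth $\xi:E\to E$, write $\|\xi\|_L^2=\int|\xi|^2L\,d\gamma$, and regard $\nabla^r\xi$ as taking values in $E^{\otimes(r+1)}$. Lemma \ref{L:ibp} in the appendix shows that $\int L\,d\gamma\ge1-e^{-cn}$, and that for $0\le r\le5$ and polynomials $F$, $F_\alpha$ with values in $E^{\otimes(r+1)}$,
\begin{align}
\big|\E\,\chi\ip F{\nabla^r\xi(Y)}\big|&\le C\|F\|_2\,\|\xi\|_L,\label{eq:ibp1}\\
\Big|\E\sum_\alpha(\partial_\alpha\chi)\ip{F_\alpha}{\nabla^r\xi(Y)}\Big|&\le e^{-cn}\|(F_\alpha)_\alpha\|_2\,\|\xi\|_L.\label{eq:ibp2}
\end{align}

Lemma \ref{L:exp} constructs polynomials $F_j,\widetilde F_j$ with values in $E^{\otimes j}$, $1\le j\le 6$, bounded by $n^C$, such that
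\begin{equation}\label{eq:rec}
F_1=Y,\qquad-\Lap\widetilde F_j=F_j-\E F_j,\qquad F_{j+1}=\sum_\alpha\partial_\alpha\widetilde F_j\otimes\partial_\alpha Y\quad(j\le5).
\end{equation}
They satisfy $\E F_1=\E F_3=\E F_5=0$, $\E F_2=I$ and $|F_6|\le C\tau^{3/2}n^{-1/2}$. Write $\xi_j=\nabla^{j-1}\xi(Y)$. Integration by parts on $\mathcal O(n)$ gives
\[
\E\,\chi\ip{F_j}{\xi_j}=\E\,\chi\ip{\E F_j}{\xi_j}+\E\,\chi\ip{F_{j+1}}{\xi_{j+1}}+\E\sum_\alpha(\partial_\alpha\chi)\ip{\partial_\alpha\widetilde F_j}{\xi_j}.
\]
Adding these identities for $j=1,\dots,5$, we obtain
\begin{equation}\label{eq:expansion}
\E\,\chi\big[\ip Y{\xi(Y)}-\dv\xi(Y)\big]=\E\,\chi\ip{\E F_4}{\xi_4}+\E\,\chi\ip{F_6}{\xi_6}+\sum_{j=1}^5\E\sum_\alpha(\partial_\alpha\chi)\ip{\partial_\alpha\widetilde F_j}{\xi_j}.
\end{equation}
The same identity holds with $\chi$ replaced by $1$. In that case, taking $\xi(y)=\ip{B'}y^3B$ gives
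\[
\kappa(B,B',B',B')=6\,(\E F_4)(B,B',B',B').
\]
So the symmetrization of $\E F_4$ in its last three slots is $\kappa/6$, and $\E F_4$ may be replaced by $\kappa/6$ in \eqref{eq:expansion}. The left side of \eqref{eq:expansion} equals $\int\ip{\nabla L}\xi\,d\gamma$. Now apply \eqref{eq:ibp1} and \eqref{eq:ibp2}. Exponentially small terms can be absorbed because $\tau\ge n^{-2}$, and so
\begin{equation}\label{eq:key}
\Big|\int\ip{\nabla L}\xi\,d\gamma-\frac16\,\E\,\chi\ip\kappa{\nabla^3\xi(Y)}\Big|\le C\tau^{3/2}n^{-1/2}\|\xi\|_L .
\end{equation}

Put $\eta=\sigma+\tau^{3/2}n^{-1/2}$. By \eqref{eq:key} and \eqref{eq:ibp1}, $|\int\ip{\nabla L}\xi d\gamma|\le C\eta\|\xi\|_L$. The choice $\xi=\nabla L/(L+t)$ yields
\[
\int\frac{|\nabla L|^2}{L+t}\,d\gamma\le C\eta^2\qquad(t>0).
\]
Apply the Gaussian Poincar\'e and logarithmic Sobolev inequalities to $\sqrt{L+t}$ and let $t\to0$. This bounds both $\mathrm{Var}_\gamma(\sqrt L)$ and $\mathrm{Ent}_\gamma(L)$ by $C\eta^2$. Let $h=(\int(\sqrt{d\mu}-\sqrt{d\gamma})^2)^{1/2}$ be the Hellinger distance. Since $\mu-L\gamma$ is a positive measure of mass at most $e^{-cn}$, we conclude that under \eqref{eq:hyp},
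\begin{equation}\label{eq:hell}
d(E)\le2h\le C\eta,\qquad \mathrm{Ent}_\gamma(L)\le C\eta^2 .
\end{equation}
To verify \eqref{eq:hyp} we use Lemma \ref{L:K}, which states that
\begin{equation}\label{eq:K}
\E\|K-I/n\|^{10}\le C\big(\tau^3/n+\tau^2(\Delta/n)^6\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:sub}]
Lemma \ref{L:cum} gives $k^2/n^3\le\tau\le k/n$, $\Delta\le n\sqrt\tau$, and
\begin{equation}\label{eq:compare}
\sigma\le C\tau,\qquad\tau\le C(1+\sigma),\qquad(\Delta/n)^2\le C\big(\sigma+\sqrt{\tau/n}\big).
\end{equation}
Let $c_0>0$ be a small absolute constant. If $\tau\le c_0$, then \eqref{eq:K} implies \eqref{eq:hyp} with $\varepsilon=1/2$. If instead $\sigma\le c_0$, then $\tau$ is bounded and $\Delta/n$ is small by \eqref{eq:compare}, so the same conclusion holds. Thus \eqref{eq:hell} gives
\begin{equation}\label{eq:hbounds}
h\le C\tau\quad\text{if }\tau\le c_0,\qquad\qquad h\le C(\sigma+n^{-1/2})\quad\text{if }\sigma\le c_0.
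\end{equation}
Since $d\le2$ always, this proves (i) and the upper bound in (ii).

For the lower bounds, assume $\sigma>0$ and let $f=Q/\sigma$. By \eqref{eq:Q}, $f$ has mean $\sigma$ under $\mu$, mean $0$ under $\gamma$, and variance at most $C$ under both. Chebyshev's inequality for the event $\{f>\sigma/2\}$ gives $d\ge2-C/\sigma^2$, which completes (iii). The Cauchy--Schwarz inequality gives $\sigma^2\le d\int f^2\,d(\mu+\gamma)$, and hence
\begin{equation}\label{eq:low1}
d\ge c\min\{1,\sigma^2\}.
\end{equation}
If $\sigma\le1$, then $\int f^4d(\mu+\gamma)\le C$. Let $f_b$ be $f$ truncated at $\pm b$, so that $(f-f_b)^2\le f^4/b^2$. Then
\begin{equation}\label{eq:low2}
\sigma=\int f\,d(\mu-\gamma)\le b\,d+h\Big(2\int(f-f_b)^2d(\mu+\gamma)\Big)^{1/2}\le b\,d+\frac{Ch}b .
\end{equation}
When $n^{-1/2}\le\sigma\le c_0$ we have $h\le C\sigma$, and a large constant $b$ gives $d\ge c\sigma$. When $\sigma>c_0$ we use \eqref{eq:low1}. When $\sigma<n^{-1/2}$ the lower bound in (ii) is trivial.
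\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The upper bound follows from Theorem \ref{T:sub}(i). For patterns, Lemma \ref{L:cum}(d) shows that
\begin{equation}\label{eq:pattern}
\sigma^2=\frac{1+O(n^{-1/2})}{4n^2}\Big(\tr\big[(MM^T)^2\big]+\sum_ir_i^2+\sum_jr_j'^2+3|S|\Big),
\end{equation}
so $c\tau\le\sigma\le C\tau$. For small $\tau$, \eqref{eq:hbounds} gives $h\le C\sigma$, and \eqref{eq:low2} gives $d\ge c\tau$. For $\tau$ bounded below we use \eqref{eq:low1}.

For the last assertion we may pass to subsequences. If $\tau\to\infty$, then $d\to2$ by Theorem \ref{T:sub}(iii). Suppose that $\Delta/n\to1$. Choose a row or column containing $\Delta$ positions of $S$, and let $V$ be the sum of the squares of those entries, minus $\Delta$. Under $\gamma$, $V/\sqrt n$ converges weakly to $N(0,2)$. Under $\mu$, $-V$ is the sum of $X_{ij}^2-1$ over the other $n-\Delta$ entries of that row or column. These terms are centered and negatively correlated, with variances at most $2$, so $V/\sqrt n\to0$ in probability. Hence $d\to2$.

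Conversely, suppose that $\tau$ is bounded and $\Delta/n$ is bounded away from $1$. By Lemma \ref{L:heavy}, \eqref{eq:hyp} holds with some fixed $\varepsilon$. By \eqref{eq:hell} the densities $L$ have bounded entropy, so they are uniformly integrable. Choose $b\ge1$ with $\int_{\{L\le b\}}L\,d\gamma\ge1/2$ for all large $n$. Then $2-d\ge2\int\min\{L,1\}d\gamma\ge1/b$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:count}]
Every pattern of size $k$ satisfies $n^2\tau^2\ge\sum_ir_i^2\ge k^2/n$, so $d\to0$ forces $k=o(n^{3/2})$. Conversely, a uniformly random pattern of size $k$ contains $m$ given positions with probability at most $(k/n^2)^m$. Counting rectangles gives
\[
\E\,\tau^2\le\frac k{n^2}+\frac{2k^2}{n^3}+\frac{k^4}{n^6},
\]
which tends to zero if $k=o(n^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:crit}]
The case $s=0$ follows from Theorem \ref{T:sub}(ii), so let $s>0$. By \eqref{eq:compare}, $\tau$ is bounded, and so $k=O(n^{3/2})$. By \eqref{eq:K} and \eqref{eq:Sigma}, $\E\|I-\Sigma\|^{10}\to0$ and \eqref{eq:hyp} holds with $\varepsilon=1/2$.

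We first show that for $j=0,1,2$, uniformly in $\xi$,
\begin{equation}\label{eq:step}
\E\,\chi\ip{G_j}{\nabla^{3-j}\xi(Y)}=\E\,\chi\ip{G_{j+1}}{\nabla^{2-j}\xi(Y)}+o(1)\|\xi\|_L .
\end{equation}
Write $G_j=\Sigma G_j+(I-\Sigma)G_j$, with the operators acting on the last slot. By \eqref{eq:Q}, $\|(I-\Sigma)G_j\|_2\to0$, so this part is negligible by \eqref{eq:ibp1}. The other part contributes
\[
\E\,\chi\sum_\alpha\ip{G_j\cdot\partial_\alpha Y}{\partial_\alpha[\nabla^{2-j}\xi(Y)]}.
\]
Integrate by parts. The term in which $\chi$ is differentiated is negligible by \eqref{eq:ibp2}. What remains is $\chi\nabla^{2-j}\xi(Y)$ paired with
\[
G_j\cdot Y-j\,G_{j-1}\cdot\Sigma=G_{j+1}+j\,G_{j-1}\cdot(I-\Sigma),
\]
where we used $\Lap Y=-Y$ and the Hermite recursion.

For fixed $D\in E\otimes E$, we have $n\ip DK=\sum D_{ab}\tr(A_a^TXA_b^TX)$. This is a quadratic form in $X$ whose coefficients are a rearrangement of those of $\sum D_{ab}A_a\otimes A_b$. By \eqref{eq:poly} its variance is at most $C|D|^2$. Applying this to each slice of $\kappa$ gives $\|\kappa\cdot(I-\Sigma)\|_4\le C\sigma/n$. Since $\|Y\|_4\le C\sqrt k=O(n^{3/4})$, we have $\|G_{j-1}\cdot(I-\Sigma)\|_2\to0$ for $j=1,2$. Another use of \eqref{eq:ibp1} proves \eqref{eq:step}.

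We have $G_0=\kappa$ and $G_3=6\nabla Q(Y)$. Combining \eqref{eq:key} with \eqref{eq:step}, and taking the supremum over $|\xi|\le1$, gives
\begin{equation}\label{eq:score}
\int|\nabla L-L\nabla Q|\,d\gamma\to0 .
\end{equation}

Next, the theorem of Nualart and Peccati \cite{NuP} says that $Q$ converges weakly to $N(0,s^2)$ under $\gamma$, provided the contractions of $\kappa$ with itself in one, two and three slots tend to zero in norm. Each such norm is at most $|\kappa|$ times the operator norm of a flattening of $\kappa$. These operator norms tend to zero by Lemma \ref{L:cum}(c).

Finally, let $g=L/(L+e^Q)$, so that $0\le g\le1$ and $|\nabla g|\le e^{-Q}|\nabla L-L\nabla Q|$. For $b>0$, take a smooth $\vartheta:\R\to[0,1]$ with $|\vartheta'|\le2$, equal to $0$ below $-b-1$ and to $1$ above $-b$. By \eqref{eq:score} and the inequalities of Cauchy--Schwarz and Chebyshev,
\[
\int|\nabla(\vartheta(Q)g)|\,d\gamma\le e^{b+1}o(1)+4\sigma^2/b,\qquad\int|g-\vartheta(Q)g|\,d\gamma\le\sigma^2/b^2 .
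\]
The Gaussian inequality $\int|u-\int u\,d\gamma|\,d\gamma\le C\int|\nabla u|\,d\gamma$, with $C$ absolute \cite{Pisier}, now shows that $g-\int g\,d\gamma\to0$ in probability. Thus every subsequence has a further subsequence along which $Le^{-Q}=g/(1-g)$ converges in probability to a constant $a$. The constant is finite because $L$ and $Q$ are tight. Hence $L$ converges in law to $ae^{sZ}$. By \eqref{eq:hell} the $L$ are uniformly integrable, and $\int L\,d\gamma\to1$, so $a=e^{-s^2/2}$. Therefore
\[
d(E_n)=\int|L-1|\,d\gamma+o(1)\to\E\big|e^{sZ-s^2/2}-1\big|.
\]
The last quantity is the total variation distance between $N(s,1)$ and $N(0,1)$, which is $2\,\PP(|Z|\le s/2)$.
\end{proof}

\section{Combinatorics of Trace Polynomials}

The tensors $F_j$ need not be computed. It is enough to know that they are combinations of products of normalized traces, with controlled coefficients. The fact that the Laplacian of a classical group preserves such combinations is well known; see for example \cite{DHK} for the unitary group.

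\begin{lemma}\label{L:exp}
For $1\le j\le6$ there are polynomials $F_j,\widetilde F_j$ which satisfy \eqref{eq:rec} and
\[
|F_j|+|\widetilde F_j|\le Cn^{1-j/2}\|\Phi\|_{S_j}^{j/2}.
\]
Moreover $\E F_2=I$, $\E F_j=0$ for odd $j$, and $|F_6|\le C\tau^{3/2}n^{-1/2}$.
\end{lemma}

\begin{proof}
Let $B_a=A_aU^T$ and $\tr_n=n^{-1}\tr$. A \emph{monomial of order $j$} is a tensor whose $(a_1,\dots,a_j)$ entry is a product of normalized traces of words, where each of $B_{a_1},\dots,B_{a_j}$ occurs exactly once in the product, possibly transposed. The shape of the product does not depend on the indices. There are at most $2^jj!$ monomials. Say that $F\in\mathcal P_j(b)$ if $F$ is a linear combination of them whose coefficients have absolute sum at most $b$.

\emph{Size of a monomial.} The matrix $\Psi=\sum_aB_a\otimes B_a=\Phi\,(U^T\otimes U^T)$ has the same singular values as $\Phi$. Consider one normalized trace of a word of length $r\le j$. The sum of its squares over the indices is $n^{-2}$ times the trace of a product of $r$ factors, each equal to $\Psi$ or $\Psi^T$. Since $\Phi$ is $n^2\times n^2$, the inequalities of H\"older and Jensen bound this by
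\[
n^{-2}\|\Phi\|_{S_r}^r\le\big(n^{-2}\|\Phi\|_{S_j}^j\big)^{r/j}.
\]
Multiplying over the traces, every monomial $m$ of order $j$ satisfies $|m|\le n^{-1}\|\Phi\|_{S_j}^{j/2}$ pointwise.

\emph{Derivatives.} We have $\partial_\alpha B_a=-B_a\Omega_\alpha$ and $\partial_\alpha B_a^T=\Omega_\alpha B_a^T$. For possibly empty words $N,N'$, equation \eqref{eq:omega} gives
\begin{align*}
\sum_\alpha\tr_n(N\Omega_\alpha N'\Omega_\alpha)&=\frac{\tr_n(NN'^T)-n\,\tr_nN\,\tr_nN'}{n-1},\\
\sum_\alpha\tr_n(N\Omega_\alpha)\tr_n(N'\Omega_\alpha)&=\frac{\tr_n(NN'^T)-\tr_n(NN')}{n(n-1)}.
\end{align*}
The two derivatives in $\Lap m$ fall either in the same trace or in different traces, so $\Lap m\in\mathcal P_j(C)$. Since $Y_a=n^{3/2}\tr_nB_a$, the second identity also gives
\begin{equation}\label{eq:gain}
\sum_\alpha\partial_\alpha m\otimes\partial_\alpha Y\in\mathcal P_{j+1}(Cn^{-1/2}).
\end{equation}

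\emph{Inverting $\Lap$.} The monomials of order $j$ span an $\Lap$-invariant space of bounded dimension, on which $\Lap$ is symmetric. By \eqref{eq:poly}, the kernel of $\Lap$ in this space consists of constants, and the nonzero eigenvalues $\lambda_1,\dots,\lambda_t$ of $-\Lap$ are at least $c$. Let
\[
p(x)=\prod_{i=1}^t(1-x/\lambda_i),\qquad u(x)=\frac{1-p(x)}x .
\]
Then $p(-\Lap)F=\E F$ on this space, so $\widetilde F=u(-\Lap)F$ solves $-\Lap\widetilde F=F-\E F$. The polynomial $u$ has bounded degree and bounded coefficients. Hence $F\in\mathcal P_j(b)$ implies $\widetilde F\in\mathcal P_j(Cb)$.

Start from $F_1=Y\in\mathcal P_1(n^{3/2})$. Induction with \eqref{eq:gain} gives $F_j,\widetilde F_j\in\mathcal P_j(Cn^{2-j/2})$, which proves the bound. We have $\widetilde F_1=Y$, so $F_2=\Sigma$ has mean $I$. For odd $j$, $F_j$ is an odd function of $U$. Lastly, $\|\Phi\|_{S_6}^3\le\|\Phi\|_{S_4}^3=(n\tau)^{3/2}$.
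\end{proof}

The next lemma compares $\sigma$ with $\tau$. For a general subspace, the issue is that symmetrizing a tensor may cause cancellation. A \emph{flattening} of a tensor is the matrix obtained by dividing its slots into two nonempty groups.

\begin{lemma}\label{L:cum}
For every subspace $E$ of dimension $k\ge1$:
\begin{enumerate}
\item[(a)] $\max\{k/n^2,k^2/n^3\}\le\tau\le k/n$, and $\Delta^2\le\max_i\tr R_i^2\le n^2\tau$;
\item[(b)] the inequalities \eqref{eq:compare} hold;
\item[(c)] every flattening of $\kappa$ has operator norm at most $C\big((\Delta+1)/n+\tau^{3/4}n^{-1/4}+\sqrt{\tau/n}\big)$;
\item[(d)] if $E$ comes from a pattern, then \eqref{eq:pattern} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\|\Phi\|_{S_2}^2=k$ and $\operatorname{rank}\Phi\le n^2$, so $k/n\le\|\Phi\|_{S_4}^2\le k$. As an operator on matrices, $\Phi(N)=\sum_aA_aNA_a^T$, so $R_1=\Phi(I)$ and $R_2=\Phi^T(I)$. Hence $\tr R_i^2\le n\|\Phi\|^2\le n^2\tau$. Also $k^2=(\tr R_1)^2\le n\tr R_1^2$.

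(b) Let $T_{abcd}=\tr(A_aA_b^TA_cA_d^T)$, so that $|T|=\|\Phi\|_{S_4}^2=n\tau$, and let $\overline T$ be the symmetrization of $T$. We use the moments (see \cite{JM})
\[
\E U_{11}^4=\frac3{n(n+2)},\qquad\E U_{11}^2U_{22}^2=\frac{n+1}{n(n-1)(n+2)}.
\]
After reducing to diagonal $B$ by invariance, they give
\[
\E\ip BX^4-3|B|^4=\frac{6|B|^4-6n\tr[(BB^T)^2]}{(n-1)(n+2)}.
\]
By polarization,
\begin{equation}\label{eq:kappa}
\kappa=-\frac{6n}{(n-1)(n+2)}\Big(\overline T-\frac{I_4}n\Big),
\end{equation}
where $I_4$ is the symmetrization of $I\otimes I$. Here $|I_4|\le k$, and $k/n^2\le\min\{1,\tau,\sqrt{\tau/n}\}$. It follows that $\sigma\le C\tau$ and
\begin{equation}\label{eq:Tbar}
|\overline T|/n\le C\sigma+k/n^2 .
\end{equation}

The tensor $T$ is invariant under the Klein four-group acting on its slots. Let $t_{12},t_{23},t_{13}$ be the inner products of $T$ with its images under the transpositions $(12),(23),(13)$. Let $t_0$ be the inner product with its image under $(123)$, or equivalently $(132)$. Computing the squared norms of the symmetrization and the antisymmetrization gives
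\begin{equation}\label{eq:S3}
6|\overline T|^2=|T|^2+t_{12}+t_{23}+t_{13}+2t_0,\qquad 0\le|T|^2-t_{12}-t_{23}-t_{13}+2t_0 .
\end{equation}
Let $\mathcal T_1$ and $\mathcal T_2$ be the Gram matrices of the families $(A_aA_b^T)_{a,b}$ and $(A_a^TA_b)_{a,b}$. Their entries in position $((a,b),(d,c))$ are $T_{abcd}$ and $T_{cbad}$. Both are positive semidefinite and commute with the flip $\mathcal F$ on $E\otimes E$. Thus $t_{13}+t_0=\tr(\mathcal T_1(I+\mathcal F)\mathcal T_2)\ge0$. Subtracting the second relation in \eqref{eq:S3} from three times the first, we get
\[
18|\overline T|^2\ge2|T|^2+4(t_{12}+t_{23}).
\]

To bound $t_{12}$, split $P$ into $n\times n$ blocks $P^{xy}=\sum_a(A_ae_x)(A_ae_y)^T$. Writing out the two traces in $t_{12}$ and summing over $a,b,c,d$ first gives
\[
t_{12}=\sum_{x,y,z,w}\tr\big[(P^{xy}P^{wz})^2\big].
\]
Since $P^2=P$, both $\sum_{x,y}(P^{xy})^TP^{xy}$ and $\sum_{x,y}P^{xy}(P^{xy})^T$ equal $\sum_xP^{xx}=R_1$. Therefore
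\[
|t_{12}|\le\sum_{x,y,z,w}|P^{xy}P^{wz}|^2=\tr R_1^2\le n|T|.
\]
Transposing $E$ gives $|t_{23}|\le n|T|$. Thus $|T|\ge8n$ implies $18|\overline T|^2\ge|T|^2$. In all cases $\tau\le8+5|\overline T|/n$, and \eqref{eq:Tbar} gives $\tau\le C(1+\sigma)$.

For the bound on $\Delta$ we may suppose, after transposing, that $v^TR_1v=\Delta$ for a unit vector $v$. Define a positive semidefinite operator $D$ on $E$ by $\ip B{DB}=|B^Tv|^2$. It has trace $\Delta$ and rank at most $n$, so $|D|^2\ge\Delta^2/n$. If $B$ is a centered Gaussian vector in $E$ with covariance $D$, then
\[
3|\overline T|\,|D|^2\ge3\ip{\overline T}{D\otimes D}=\E\tr[(BB^T)^2]\ge\big(\E|B^Tv|^2\big)^2=|D|^4 .
\]
Hence $(\Delta/n)^2\le3|\overline T|/n$, and \eqref{eq:Tbar} completes the proof of (b).

(c) By \eqref{eq:kappa}, it suffices to bound the flattenings of $T$. For a matrix $N$,
\[
\sum_{a,b}\ip N{A_aA_b^T}^2\le\sum_b|NA_b|^2\le\Delta|N|^2 .
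\]
So the flattening $ab|cd$, which is $\mathcal T_1$, has norm at most $\Delta$. The same holds for $ad|bc$, by transposition. For $ac|bd$, the sum $\sum D_{ac}D'_{bd}T_{abcd}$ is the inner product of $\sum D_{ac}A_a\otimes A_c$ with a rearrangement of $\sum D'_{bd}A_b\otimes A_d$. That flattening therefore has norm at most $1$. Finally, for a unit vector $B\in E$,
\[
\sum_{b,c,d}\tr(BA_b^TA_cA_d^T)^2=\tr\big[(B\otimes B)\Phi^T\Phi\Phi^T\big]\le\|\Phi\|_{S_4}^3=(n\tau)^{3/2},
\]
and the other three slots are equivalent to the first under the Klein four-group.

(d) Take the matrix units as basis. Then $T_{abcd}=1$ if the pairs $ab$ and $cd$ each lie in a column and the pairs $bc$ and $da$ each lie in a row. Otherwise $T_{abcd}=0$. Inspection gives
\[
t_{12}=\sum_ir_i^2,\qquad t_{23}=\sum_jr_j'^2,\qquad t_{13}=t_0=k.
\]
Also $6|\overline T|^2\ge|T|^2\ge\sum_ir_i^2\ge k^2/n$, so $|I_4|/n\le Cn^{-1/2}|\overline T|$. Now \eqref{eq:pattern} follows from \eqref{eq:kappa} and \eqref{eq:S3}.
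\end{proof}

\section*{Appendix}

The first lemma removes derivatives from the test function. What matters is that its constants do not depend on the dimension of $E$.

\begin{lemma}\label{L:ibp}
Under \eqref{eq:hyp}, we have $\E\chi\ge1-e^{-cn}$, and the estimates \eqref{eq:ibp1} and \eqref{eq:ibp2} hold.
\end{lemma}

\begin{proof}
The function $\|K\|$ is $2$-Lipschitz in $U$, and by \eqref{eq:hyp} it has a median at most $1-\varepsilon$ on each component. So the open set $\mathcal G=\{\|K\|<1-3\varepsilon/4\}$ satisfies $\PP(\mathcal G^c)\le e^{-cn}$. For large $n$, $\chi=1$ on $\mathcal G$, since $K$ has at most $n^2$ eigenvalues. Where $\chi>0$ we have $\|K\|\le1-\varepsilon/2$, so the derivatives of order at most $6$ of the argument of $\psi$ are bounded by $n^C$. Because of the twelfth power in the definition of $\chi$,
\begin{equation}\label{eq:chi}
|\chi|_{(6)}\le n^C\sqrt\chi .
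\end{equation}

Define $Jw=\sum_\alpha w_\alpha\partial_\alpha Y$ for $w=(w_\alpha)$, so that $JJ^T=\Sigma$. Call an operator-valued function $N$ a \emph{multiplier} if, on the support of $\chi$,
\[
\sum_{\alpha_1,\dots,\alpha_s}|(\partial_{\alpha_1}\cdots\partial_{\alpha_s}N)v|^2\le C_s|v|^2\qquad\text{for all }s\ge0\text{ and all }v .
\]
With $\Omega(w)=\sum w_\beta\Omega_\beta$, we have
\[
(\partial_{\alpha_1}\cdots\partial_{\alpha_s}J)w=P\big(\Omega(w)\Omega_{\alpha_s}\cdots\Omega_{\alpha_1}X\big),\qquad
\big((\partial_{\alpha_1}\cdots\partial_{\alpha_s}J^T)v\big)_\beta=\ip v{\Omega_\beta\Omega_{\alpha_s}\cdots\Omega_{\alpha_1}X}.
\]
By \eqref{eq:omega2}, both $J$ and $J^T$ are multipliers with $C_s=2n/(n-1)$. For $J^T$, use the second part of \eqref{eq:omega2} on the index next to $X$, and the first part on the other indices.

A product of multipliers is a multiplier: expand by Leibniz's rule, and sum first over the indices that fall on the leftmost factor. In particular $\Sigma$ is a multiplier. Each derivative of $\Sigma^{-1}$ is a signed sum of products $\Sigma^{-1}(\partial\cdots\partial\Sigma)\Sigma^{-1}\cdots\Sigma^{-1}$, and $\|\Sigma^{-1}\|\le2/\varepsilon$. The same argument therefore shows that $\Sigma^{-1}$ is a multiplier.

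Let $F'$ be smooth, supported in the support of $\chi$, with values in $\mathcal V\otimes E$ for a Euclidean space $\mathcal V$. Put
\[
V=J^T\Sigma^{-1}F',\qquad\delta F'=-\sum_\alpha\partial_\alpha V_\alpha ,
\]
where the operators act on the factor $E$. Since $JV=F'$, every smooth $\Xi:E\to\mathcal V$ satisfies
\[
\E\ip{F'}{\nabla\Xi(Y)}=\E\sum_\alpha\ip{V_\alpha}{\partial_\alpha[\Xi(Y)]}=\E\ip{\delta F'}{\Xi(Y)}.
\]
The multiplier property gives $|V|_{(s)}\le C_s|F'|_{(s)}$ pointwise, with constants independent of $\mathcal V$. The map $F\mapsto(\partial_\alpha F)_\alpha$ commutes with $\Lap$ and has norm $\sqrt\lambda$ on the $\lambda$-eigenspace of $-\Lap$. Its adjoint is $V\mapsto-\sum_\alpha\partial_\alpha V_\alpha$, which therefore has norm at most $\sqrt\lambda$ there. Consequently
\begin{equation}\label{eq:delta}
\|\delta F'\|_{(s)}\le\|V\|_{(s+1)}\le C_s\|F'\|_{(s+1)},\qquad|\delta F'|_{(s)}\le C_sn\,|F'|_{(s+1)},
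\end{equation}
where the pointwise bound comes from Cauchy--Schwarz in $\alpha$.

To prove \eqref{eq:ibp1}, let $W=\delta^r(\chi F)$. The left side of \eqref{eq:ibp1} equals $|\E\ip W{\xi(Y)}|$. By \eqref{eq:chi} and \eqref{eq:delta}, $|W|\le n^C\sqrt\chi\,|F|_{(r)}$. Hence it suffices to bound $\E[|W|^2/\chi]$, with $0/0=0$. By \eqref{eq:poly}, applied also to the polynomial formed by the derivatives of $F$, and by Cauchy--Schwarz,
\begin{equation}\label{eq:bad}
n^C\,\E\big[|F|_{(r)}^21_{\mathcal G^c}\big]\le e^{-cn}\|F\|_2^2 .
\end{equation}
Since $\chi=1$ on $\mathcal G$, it follows that $\|\chi F\|_{(r)}\le C\|F\|_2$. Then $\|W\|_2\le C\|F\|_2$ by \eqref{eq:delta}, and
\[
\E[|W|^2/\chi]\le\|W\|_2^2+n^C\,\E\big[|F|_{(r)}^21_{\mathcal G^c}\big]\le C\|F\|_2^2 .
\]
For \eqref{eq:ibp2}, take $W=\delta^r(\sum_\alpha(\partial_\alpha\chi)F_\alpha)$. This vanishes on $\mathcal G$ and satisfies $|W|\le n^C\sqrt\chi\,|(F_\alpha)_\alpha|_{(r)}$. So \eqref{eq:bad} finishes the proof.
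\end{proof}

The symmetrization in the next proof is due to Huang and Tropp \cite{HT}.

\begin{lemma}\label{L:K}
For every subspace $E$, $\ \E\|K-I/n\|^{10}\le C\big(\tau^3/n+\tau^2(\Delta/n)^6\big)$.
\end{lemma}

\begin{proof}
Let $F$ be a polynomial of degree at most $2$ whose values are symmetric matrices, and let $\Gamma_F=\sum_\alpha(\partial_\alpha F)^2$. We claim that
\begin{equation}\label{eq:matrix}
\E\tr(F-\E F)^{10}\le C\,\E\tr\Gamma_F^5 .
\end{equation}
Put $D=F(U)-F(U')$, with $U'$ an independent copy of $U$. By symmetry, $\E D^5=0$. In an eigenbasis of $D$, the $(i,j)$ entry of $\partial_\alpha(D^5)$ is that of $\partial_\alpha F$ multiplied by a number of size at most $5\max\{\lambda_i^4,\lambda_j^4\}$. The Poincar\'e inequality in both variables and H\"older's inequality give
\[
\E\tr D^{10}\le C\,\E\tr(D^8\Gamma_F)\le C(\E\tr D^{10})^{4/5}(\E\tr\Gamma_F^5)^{1/5}.
\]
Now \eqref{eq:matrix} follows from Jensen's inequality.

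For $B\in E$, we have $\partial_\alpha(UB^TU)=\Omega_\alpha UB^TU+UB^T\Omega_\alpha U$. By \eqref{eq:omega2},
\[
\ip B{\Gamma_KB}\le\frac4{n-1}\sum_a\big(|BU^TA_a|^2+|A_aU^TB|^2\big)=\frac4{n-1}\big(|N_1B|^2+|N_2B|^2\big),
\]
where $N_1B=BU^TR_1^{1/2}$ and $N_2B=R_2^{1/2}U^TB$. So \eqref{eq:matrix} gives
\begin{equation}\label{eq:KN}
\E\|K-I/n\|^{10}\le Cn^{-5}\,\E\big(\|N_1\|_{S_{10}}^{10}+\|N_2\|_{S_{10}}^{10}\big).
\end{equation}
The operator $N_1:E\to\R^{n\times n}$ is linear in $U$ and has mean zero. Since $\tr R_1=k$, equations \eqref{eq:omega} and \eqref{eq:omega2} show that for $B\in E$ and any matrix $B'$,
\[
\sum_\alpha|(\partial_\alpha N_1)B|^2\le\frac k{n-1}|B|^2,\qquad
\sum_\alpha|(\partial_\alpha N_1)^TB'|^2\le\frac2{n-1}|R_1^{1/2}B'R_1^{1/2}|^2 .
\]
Applying \eqref{eq:matrix} to $\left(\begin{smallmatrix}0&N_1\\N_1^T&0\end{smallmatrix}\right)$ therefore yields
\[
\E\|N_1\|_{S_{10}}^{10}\le Cn^{-5}\big(k^6+(\tr R_1^5)^2\big).
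\]
The same holds for $N_2$, with $R_2$ in place of $R_1$. By Lemma \ref{L:cum}(a), $k^6\le n^9\tau^3$ and $\tr R_i^5\le\Delta^3n^2\tau$. Substituting into \eqref{eq:KN} proves the lemma.
\end{proof}

The last lemma allows rows and columns to be observed in positive proportion.

\begin{lemma}\label{L:heavy}
Let $S_n$ be patterns with $\tau(S_n)$ bounded. Then $\PP(\|K\|>\sqrt{\Delta/n}+t)\to0$ for every $t>0$.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$, and call a row or column \emph{heavy} if it contains more than $\theta n$ positions of $S$. By Lemma \ref{L:cum}(a), the number of heavy rows and columns is bounded. Let $S^1$ consist of the positions in heavy rows, $S^2$ of the remaining positions in heavy columns, and $S^3$ of the rest. Write $K_{uv}$ for the corresponding blocks of $K$. We have $\tau(S^3)\le\tau(S)$ and $\Delta(S^3)\le\theta n$, so Lemma \ref{L:K} gives
\[
\PP(\|K_{33}\|>\sqrt\theta)\le C\theta+o(1),
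\]
with $C$ depending only on the bound for $\tau$.

Let $\mathcal I$ be the set of heavy rows and $\Pi$ the coordinate projection onto $\mathcal I$. Suppose that $B$ is supported in $S^1$ and $B'$ in some $S'\subseteq S$. Let $\mathcal C_i$ be the set of columns occupied by $S'$ in row $i$. Since $B=\Pi B$,
\[
|\ip{B'}{UB^TU}|\le|B|\,|B'U^T\Pi|\le|B|\,|B'|\max_i\|U_{\mathcal I\times\mathcal C_i}\| .
\]
The matrix $U_{\mathcal I\times\mathcal C_i}U_{\mathcal I\times\mathcal C_i}^T$ has bounded size, its entries are $2$-Lipschitz in $U$, and its mean on each component is $(|\mathcal C_i|/n)I$. By concentration and a union bound over $i$, the maximum above is at most $\max_i\sqrt{|\mathcal C_i|/n}+o_P(1)$.

Taking $S'=S^1$ gives $\|K_{11}\|\le\sqrt{\Delta/n}+o_P(1)$. Taking $S'=S^2\cup S^3$ bounds $\|K_{12}\|$ and $\|K_{13}\|$ by $\sqrt\theta+o_P(1)$. The same argument for columns gives $\|K_{22}\|\le\sqrt{\Delta/n}+o_P(1)$ and $\|K_{23}\|\le\sqrt\theta+o_P(1)$. Thus $\|K\|\le\sqrt{\Delta/n}+C\sqrt\theta$ with probability at least $1-C\theta-o(1)$. Since $\theta$ was arbitrary, the lemma follows.
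\end{proof}

\end{document}
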